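\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Nz}{\mathbb{N}_0}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bm}{{\boldsymbol{m}}}
\newcommand{\bpi}{{\boldsymbol{\pi}}}
\newcommand{\br}{{\boldsymbol{r}}}

\title[Polynomial Sturm--Liouville problems]{Polynomial Sturm--Liouville problems and their isospectral deformations}
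\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Sturm--Liouville problems on a bounded interval that have a complete system of polynomial eigenfunctions, with no assumption on the degrees. We prove that each of them arises from a Jacobi operator through a polynomial change of variable and finitely many rational Darboux transformations. Continuous deformations with given endpoint exponents exist if and only if one exponent is an integer and the other is rational. In that range we determine all analytic isospectral deformations of the Jacobi polynomials. They include the exceptional Gegenbauer polynomials of the second kind, as well as new families in which infinitely many degrees are missing.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The classical orthogonal polynomials are eigenfunctions of a Sturm--Liouville problem, and by Bochner's theorem \cite{Bo29} this property singles them out among orthogonal sequences that contain every degree. Exceptional orthogonal polynomials \cite{GKM09} appear when finitely many degrees are allowed to be missing. Every exceptional family is connected to a classical one by Darboux transformations \cite{GFGM19}.

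Garc\'ia-Ferrero, G\'omez-Ullate, Milson and Munday \cite{GGMM} asked whether a Sturm--Liouville problem with polynomial eigenfunctions can carry arbitrarily many real parameters. They answered this by deforming the Gegenbauer polynomials of half-integer parameter, which are the Jacobi polynomials with $\alpha=\beta\in\Nz$. Their main theorems give determinantal formulas for the deformed polynomials and the exact range of parameters in which these form an orthogonal basis. Earlier cases are due to Grandati and Quesne \cite{GQ15} (one parameter) and to \cite{GFGM21} (Legendre). Dur\'an \cite{Du21} constructed Jacobi families with many parameters by a different method. The classification of exceptional Jacobi operators in \cite{GFGM24} later showed that their continuous parameters occur in the class $\alpha,\beta\in\Nz$.

The converse results in \cite{GFGM19,GFGM24} assume that only finitely many degrees are missing, a restriction that is not part of the question asked in \cite{GGMM}. We therefore consider the following problem: \emph{which Sturm--Liouville problems have a basis of polynomial eigenfunctions, and how can they be deformed, if nothing is assumed about the degrees?}

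We solve it for bounded intervals. Every such problem turns out to have two endpoint exponents $\alpha,\beta>-1$, and the following holds.
\begin{enumerate}
\item The operator is obtained from the Jacobi operator with parameters $\alpha,\beta$ by a polynomial change of variable and finitely many rational Darboux transformations (Theorem~\ref{thm:bochner}).
\item If one of $\alpha,\beta$ is an integer and the other is rational, the Jacobi polynomials have isospectral deformations with any number of parameters (Theorem~\ref{thm:family}).
\item For all other $\alpha,\beta$ there are only countably many problems, up to changes of variable and gauge (Theorem~\ref{thm:rigid}).
\item Every analytic isospectral deformation of the Jacobi polynomials with fixed exponents is one of those in (2) (Theorem~\ref{thm:all}).
\end{enumerate}
In particular, the half-integer condition of \cite{GGMM} is necessary for Gegenbauer polynomials even if the variable may be changed, whereas the integrality of both Jacobi parameters is not. Unbounded intervals, where the Laguerre and Hermite families live, are not treated here.

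The proof in \cite{GFGM19} rests on the finite codimension of the span of the eigenpolynomials, so we need a different method. A polynomial has the same leading coefficient in every direction at infinity. This gives relations among certain Wronskians at each eigenvalue, and completeness provides enough eigenvalues for Carlson's theorem to turn these relations into identities. The identities determine the spectral data up to a rational factor. The last step adapts the Borg--Marchenko argument, as presented in \cite{Be01}. The formulas in (2) are those of the double commutation method \cite{AM80,GT96} used in \cite{GGMM}; what is new there is the range in which they produce polynomials. A related classification, for Schr\"odinger operators with rational potential and under a different notion of solvability, is due to Combot \cite{Co16}.

Section~\ref{sec:systems} introduces the systems under study and analyses their endpoints. Section~\ref{sec:rays} continues the eigenfunctions into the complex plane and shows that the eigenvalue is quadratic in the degree. Section~\ref{sec:jost} constructs an intertwining operator. The main theorems are stated and proved in Section~\ref{sec:main}, and Section~\ref{sec:examples} contains examples.

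\subsection*{Notation}
We write $\Nz=\{0,1,\dots\}$. Primes and $D$ denote derivatives with respect to $z$, except on functions of the spectral parameter $\lambda=k^2$. Wronskians $\Wr[f,h]=fh_x-f_xh$ refer to the Liouville variable $x$ defined below. We set $P_n(s)=P_n^{(\alpha,\beta)}(1-2s)$ and $\gamma=(\alpha+\beta+1)/2$. The letters $c,C$ denote constants that may change from line to line.

\section{Polynomial Sturm--Liouville systems}\label{sec:systems}

\begin{definition}\label{def:system}
Let $I=(a,b)$ be bounded, and let $T=pD^2+qD+r$ have real rational coefficients without poles in $I$, with $p>0$ on $I$. Put $W=p^{-1}\exp\int q/p$. A \emph{polynomial system} for $T$ is a sequence $\{y_n\}_{n\in\Nz}$ of pairwise non-proportional real polynomials such that
\begin{enumerate}
\item[(a)] $Ty_n=-\lambda_ny_n$ for some constants $\lambda_n$;
\item[(b)] $pW(y_my_n'-y_m'y_n)\to0$ at $a$ and at $b$, for all $m,n$;
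\item[(c)] the $y_n$ lie in $\rL^2(I,W)$ and span a dense subspace.
\end{enumerate}
\end{definition}

Condition (b) says that the boundary conditions are separated. It implies that the $\lambda_n$ are distinct and the $y_n$ orthogonal. We take $y_n$ monic, of degree $d_n$. The basic example is the \emph{Jacobi system} $\{P_n\}$ on $(0,1)$, with
\begin{equation}\label{eq:T0}
T^0=s(1-s)D_s^2+\big(\alpha+1-(\alpha+\beta+2)s\big)D_s-\gamma^2,\qquad \lambda_n^0=(n+\gamma)^2 .
\end{equation}
Objects attached to it carry the superscript $0$.

The Liouville substitution $dx=dz/\sqrt p$, $\psi=gy$, $g=p^{1/4}W^{1/2}$ turns $Ty=-\lambda y$ into
\begin{equation}\label{eq:normal}
H\psi:=-\psi_{xx}+V\psi=\lambda\psi,\qquad V=G^2+G_x-r,\quad G=\frac{g_x}{g}=\frac{q-p'/2}{2\sqrt p}.
\end{equation}
The potential $V$ is rational in $z$. We write $\psi_n=gy_n$ and $\lambda_n=k_n^2$, with $k_n>0$ when $\lambda_n>0$. The zeros and poles of $p$ and the poles of $q,r$ are called \emph{singular points}. Lengths of paths are measured with $|dx|$.

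Let $|k|\ge1$. Along a fixed path of length $l$ that avoids the singular points, the quantity $\|\psi\|=|\psi|+|\psi_x/k|$ changes by a factor of at most $Ce^{l|k|}$. Fix $z_*\in I$. Joining $z_*$ to a large circle and using the maximum principle, we obtain for every $\varrho$ and all large $n$
\begin{equation}\label{eq:growth}
\max_{|z|\le\varrho}|y_n(z)|\le e^{C_\varrho |k_n|}\,\|\psi_n\|(z_*).
\end{equation}

\begin{lem}\label{lem:infty}
We have $\lambda_n\to+\infty$, and $I$ has finite length. As $z\to\infty$, $r$ is bounded and one of the following holds:
\begin{enumerate}
\item[(Q)] $p\sim-z^2/N^2$ with $N>0$, and $q=O(z)$;
\item[(L)] $p=O(z)$, $q\sim-q_1z$ with $q_1>0$, and $\lambda_n=q_1d_n+\mathrm{const}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e=\max(\deg p-2,\deg q-1,\deg r)$. For monic $y$ of degree $d$, the coefficient of $z^{d+e}$ in $Ty$ at infinity is $c(d)$, where $c$ is a non-zero polynomial of degree at most two. The $d_n$ are unbounded and the $\lambda_n$ are distinct. Hence $e=0$, $c$ is not constant, and $\lambda_n=-c(d_n)$ tends to $+\infty$ or to $-\infty$. The self-adjoint operator with eigenbasis $y_n$ and eigenvalues $\lambda_n$ agrees with $-T$ on $C_c^\infty(I)$, where it is unbounded above. So the limit is $+\infty$, and (Q) or (L) follows.

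Cauchy's inequality gives $\max_{|z-z_*|\le1}|y_n|\ge c\|\psi_n\|(z_*)$. By \eqref{eq:growth} and Jensen's formula, $y_n$ has at most $Ck_n$ zeros in $I$. By Sturm's comparison theorem it has $lk_n/\pi+O(1)$ zeros in a compact subinterval of length $l$. Therefore $l\le\pi C$.
\end{proof}

From now on the $\lambda_n$ are increasing, and $T$ is scaled so that $x$ maps $(a,b)$ onto $(0,\pi)$. For the Jacobi system, $s=\sin^2(x/2)$. Comparison with Dirichlet problems on compact subintervals gives, by the min--max principle,
\begin{equation}\label{eq:density}
\liminf_{k\to\infty}k^{-1}\#\{n:\lambda_n\le k^2\}\ge1 .
\end{equation}

We use the following form of Carlson's theorem. Let $0<\eta<1$, let $R_0$ be large, and put
\[ \Omega=\{k: |k|>R_0,\ \Re k>|k|^{1-\eta}\}. \]
We call a holomorphic function $f$ on $\Omega$ \emph{narrow} if there are constants with $c_++c_-<2\pi$ such that
\[ |f(k)|\le\exp\big(C\Re k+c_\pm|\Im k|+o(|k|)\big)\qquad\text{for }\pm\Im k\ge0 . \]

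\begin{lem}\label{lem:carlson}
A narrow function that vanishes at $k_n$ for all large $n$ vanishes identically.
\end{lem}

\begin{proof}
For large $A$ and $R$, the map $k=w+Aw^{1-\eta}$ sends the half-plane $\Re w\ge R$ into $\Omega$. It preserves the real axis and satisfies $k=w+o(w)$. If $f\not\equiv0$, Carleman's formula \cite[\S3.7]{Ti39} in this half-plane gives
\[ \sum_{w_n<\varrho}\frac1{w_n}\le\Big(\frac{c_++c_-}{2\pi}+o(1)\Big)\log\varrho \]
for the real zeros $w_n$. This contradicts \eqref{eq:density}.
\end{proof}

\begin{prop}\label{prop:ends}
There are $\alpha>-1$ and a solution $\psi_a(x,\lambda)\sim x^{\alpha+1/2}$ $(x\to0)$ of \eqref{eq:normal}, entire in $\lambda$, such that $\psi_a(\cdot,\lambda_n)$ is a multiple of $\psi_n$ for every $n$. As $k\to\infty$ with $\Re k\ge0$,
\begin{equation}\label{eq:bessel}
\psi_a(x,k^2)=C_\alpha k^{-\alpha-1/2}\Big(\cos(kx-\theta_\alpha)+o\big(e^{|\Im kx|}\big)\Big),\qquad\theta_\alpha=\frac{(2\alpha+1)\pi}4,
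\end{equation}
where $C_\alpha>0$ depends only on $\alpha$. The formula holds locally uniformly in a complex neighbourhood of $(0,\pi)$ and may be differentiated in $x$. The same is true at $b$, for a solution $\psi_b$, an exponent $\beta>-1$ and the variable $\pi-x$.
\end{prop}

\begin{proof}
\emph{Step 1.} Take $a=0$, $w=Wy_0^2$ and $\mu=\lambda-\lambda_0$. The substitution $y=y_0u$ gives $(pwu')'=-\mu wu$. Since $I$ has finite length, $p\ge cz$ near $0$. Since $w$ is integrable, either $w\sim cz^\sigma$ with $\sigma>-1$, or $w'/w$ has a multiple pole and $w$ decays exponentially as $z\to0^+$. In both cases $z^\theta w$ increases near $0$ for some $\theta\in[0,1)$. Define
\[ u_0=1,\qquad u_{j+1}(z)=\int_0^z\frac{d\zeta}{p(\zeta)w(\zeta)}\int_0^\zeta w\,u_j,\qquad u(z,\mu)=\sum_{j\ge0}(-\mu)^ju_j(z). \]
By induction $0\le u_j\le(Cz)^j/j!^2$. So $u$ is entire in $\mu$ and bounded by $\exp(C\sqrt{|\mu|z})$. It is the only solution with $u\to1$ and $pwu'\to0$ at $0$.

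Let $v=y_n/y_0$. By condition (b), $pwv'=-(\lambda_n-\lambda_0)\int_0^zwv$. The function $|wv|=W|y_0y_n|$ is of the same type as $w$, so $\int_0^z|wv|\le Cz|w(z)v(z)|$. Hence $|v'|\le C|v|$ near $0$, $v(0)$ is finite and non-zero, and $v=v(0)\,u(\cdot,\lambda_n-\lambda_0)$.

\emph{Step 2.} We show that $w'/w$ has at most a simple pole. Continue $u$ once around a small circle $|z|=\varepsilon$, whose length is $O(\sqrt\varepsilon)$. The jumps of $u$ and $u'$, and the integrals $\oint z^ju\,dz$ with $j\ge0$, are entire in $\lambda$ and $O(e^{C\sqrt\varepsilon|k|})$. They vanish at each $\lambda_n$, so they vanish identically by Lemma~\ref{lem:carlson}. Thus $u$ is holomorphic in $|z|\le\varepsilon$. By Cauchy's inequality in $\mu$, the $u_j$ are holomorphic there and bounded by $C^{j+1}/j!^2$.

If $w'/w$ had a multiple pole, the first-order term of $\mathcal A=w^{-1}DpwD$ would dominate at $0$. That is, $\mathcal Az^i=c\,i\,z^{i-e}+\cdots$ with $c\ne0$ and a fixed integer $e\ge2$. From $\mathcal Au_{j+1}=u_j$ and $u_{j+1}(0)=0$ we would get $u_j=z^{je}/\big(j!\,(ce)^j\big)+\cdots$, which violates the bound just obtained.

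\emph{Step 3.} It follows that $w\sqrt p=c\,x^{2\alpha+1}(1+O(x^\delta))$ in a complex sector around $x>0$, for some $\alpha>-1$ and $\delta>0$, and that $V=O(x^{-2})$ there. Let $\psi_a$ be the normalized multiple of $gy_0u$. Written in the variable $x$, the recursion of Step~1 gives $|u_j|\le(C|x|)^{2j}/j!^2$ in the sector. By dominated convergence, $u$ evaluated at $x=\xi/k$ tends to $\Gamma(\alpha+1)(2/\xi)^\alpha J_\alpha(\xi)$, uniformly for bounded $\xi$. On the radial segment from $|kx|=R$ to $x$ we have $\int|V\,dx|/|k|=O(1/R)$. So there $\psi_a$ differs from the free solution with the same initial data by $O(R^{-1}|k|^{-\alpha-1/2}e^{|\Im kx|})$. Letting $k\to\infty$ and then $R\to\infty$, the asymptotics of $J_\alpha$ give \eqref{eq:bessel}.
\end{proof}

\begin{definition}
We call $\alpha,\beta$ the \emph{exponents} of the system and $\nu_n=\int_0^\pi\psi_a(x,\lambda_n)^2dx$ its \emph{norms}. Two systems are \emph{equivalent} if their functions $\psi_n(x)$ agree up to constant factors.
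\end{definition}

Equivalent systems thus differ by a change of variable and of gauge, and by an affine change of $T$. The Jacobi system \eqref{eq:T0} has exponents $\alpha,\beta$. We always compare a system with the Jacobi system that has the same exponents.

Put $\Delta(\lambda)=\Wr[\psi_a,\psi_b]$ and define $\kappa_n$ by $\psi_a(\cdot,\lambda_n)=\kappa_n\psi_b(\cdot,\lambda_n)$. If $\Delta(\lambda)=0$, then $(\lambda-\lambda_n)\int_0^\pi\psi_a\psi_n\,dx=0$ for all $n$, so $\lambda$ is one of the $\lambda_n$ by completeness. Lagrange's identity and \eqref{eq:bessel} give
\begin{equation}\label{eq:Delta}
\nu_n=\kappa_n\Delta'(\lambda_n),\qquad
\Delta(k^2)=C_\alpha C_\beta k^{-\alpha-\beta}\Big(\sin\pi(k-\gamma)+o\big(e^{\pi|\Im k|}\big)\Big).
\end{equation}
The zeros of $\Delta$ are therefore exactly the $\lambda_n$, and they are simple. Comparing $\Delta$ with $\Delta^0$ by Rouch\'e's theorem, we find
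\begin{equation}\label{eq:kn}
k_n=n+\gamma+o(1).
\end{equation}

\section{Vertical rays and the behaviour at infinity}\label{sec:rays}

We now follow the eigenfunctions along the rays $x=x_0\pm it$, $t\ge0$. Throughout, upper signs refer to upward rays.

\begin{lem}\label{lem:rays}
For all $x_0\in(0,\pi)$ outside a countable set, $z(x)$ continues analytically along both rays without meeting a singular point, and $z\to\infty$ as $t\to\infty$.
\end{lem}

\begin{proof}
The point $z=\infty$ is at infinite distance, so the continuation can stop only at a singular point at finite distance. Finitely many vertical trajectories end at such points, and each meets $I$ in a countable set. Let $x_0$ lie on none of them. As $\psi_n$ is real on $I$, its components along $e^{ik_nx}$ and $e^{-ik_nx}$ have equal modulus at $x_0$. Hence, for fixed $t>0$ and $n\to\infty$, $|\psi_n(x_0\pm it)|$ is comparable to $e^{k_nt}\|\psi_n\|(x_0)$. By \eqref{eq:growth}, $|z(x_0\pm it)|\le\varrho$ forces $t\le C_\varrho$.
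\end{proof}

We consider only rays of this kind. On each of them we shall have a solution $Q(x,k)$, holomorphic in $k\in\Omega$, that decays along the ray and satisfies
\begin{equation}\label{eq:Q}
Q=e^{\pm ikx}(1+o(1)),\qquad Q_x=\pm ik\,e^{\pm ikx}(1+o(1))\qquad(k\to\infty,\ t\text{ bounded}).
\end{equation}
Continue $Q$ from $x_0$ along $(0,\pi)$ and put
\[ f_a=\Wr[\psi_a,Q],\qquad f_b=e^{\mp i\pi k}\Wr[\psi_b,Q]. \]
Evaluating these Wronskians at $x_0$ by \eqref{eq:bessel}, we obtain
\begin{equation}\label{eq:f}
\begin{aligned}
f_a&=c_a^\pm k^{1/2-\alpha}\Big(1+o\big(e^{x_0(|\Im k|\mp\Im k)}\big)\Big),& c_a^\pm&=\pm iC_\alpha e^{\pm i\theta_\alpha},\\
f_b&=c_b^\pm k^{1/2-\beta}\Big(1+o\big(e^{(\pi-x_0)(|\Im k|\pm\Im k)}\big)\Big),& c_b^\pm&=\pm iC_\beta e^{\mp i\theta_\beta}.
\end{aligned}
\end{equation}
Evaluating them instead at $x_0\pm it_1$, with $t_1>0$ small, shows that both error terms are $o(1)$ in a small sector around the positive $k$-axis.

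\begin{definition}
Two functions $f_1,f_2$ form an \emph{admissible pair} if they are
\begin{enumerate}
\item[(i)] the functions $f_a$, or the functions $f_b$, of two rays with the same direction; or
\item[(ii)] the functions $f_a$ of the two rays through a point $x_0<\pi/2$; or
\item[(iii)] the functions $f_b$ of the two rays through a point $x_0>\pi/2$.
\end{enumerate}
\end{definition}

By \eqref{eq:f}, any combination of an admissible pair with holomorphic coefficients of size $e^{o(|k|)}$ is narrow.

\begin{prop}\label{prop:noL}
Case \textup{(L)} of Lemma~\ref{lem:infty} does not occur.
\end{prop}

\begin{proof}
Suppose that it does, and let $p\sim p_0z^{2-m}$ with $m\ge1$. In Steps 1 and 2 we treat an upward ray; downward rays are their complex conjugates.

\emph{Step 1: decaying solutions.} By \eqref{eq:normal}, $V$ has a pole of order $m$ at $z=\infty$. Along the ray, $U(t)=-V(x_0+it)$ satisfies
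\[ U=\omega^2t^2(1+O(t^{-\delta})),\quad U_t=O(t),\quad U_{tt}=O(1),\quad \frac{dt}{2\sqrt U}=\big(1+O(z^{-1})\big)\frac{dz}{q_1z}, \]
with $\omega=mq_1/4$ and some $\delta>0$. The equation becomes $\psi_{tt}=(k^2+U)\psi$. Choose $\eta<\min(\delta,1/(2m))$ in the definition of $\Omega$. For $k\in\Omega$, the distance from $k^2$ to $(-\infty,0]$ is at least $|k|^{2-\eta}$. It follows that
\begin{equation}\label{eq:dist}
\operatorname{dist}\big(k^2+U,(-\infty,0]\big)\ge c|k|^{-\eta}(|k|^2+u)\quad\text{if } u\ge0,\ |U-u|\le C(1+u)^{1-\delta/2}.
\end{equation}
So $\Re\sqrt{k^2+U}>0$ on the ray, and the Liouville--Green error integral over the ray is $O(|k|^{5\eta/2-2})=o(1)$. By \cite[Ch.~6, \S11]{Ol74} there is a solution
\[ Q=k^{1/2}e^{ikx_0}(k^2+U)^{-1/4}\exp\Big(-\int_0^t\sqrt{k^2+U}\,dt\Big)(1+o(1)). \]
The error tends to $0$ as $k\to\infty$ uniformly in $t$, and as $t\to\infty$ for fixed $k$. In particular \eqref{eq:Q} holds.

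The same theorem, applied for large $t$ and bounded $\lambda$, gives a decaying solution $\tilde Q(x,\lambda)$ that is entire in $\lambda$ and normalized by $\tilde Q(x,\lambda)\sim\tilde Q(x,0)\,z^{-\lambda/q_1}$ as $t\to\infty$. Now $\psi_n\sim gz^{d_n}$, and $d_n-\lambda_n/q_1$ is constant. Computing the Wronskian at $t=\infty$, we see that
\begin{equation}\label{eq:constW}
\Wr[\psi_n,\tilde Q(\cdot,\lambda_n)]\ \text{ is a non-zero constant independent of } n .
\end{equation}

\emph{Step 2: the normalizing factor.} Write $\tilde Q(x,k^2)=E(k)Q(x,k)$. We claim that, in $\Omega$,
\begin{equation}\label{eq:E}
\log E(k)=\Pi(k)+\sigma k+o(k),
\end{equation}
where $\sigma$ is a constant and $\Pi$ is a linear combination of $k^2\log k$, $k\log k$ and $k^{2-2j/m}$, $0\le j<m/2$.

Letting $t\to\infty$ gives $E=k^{-1/2}e^{-ikx_0}e^{J(k^2)}$, where $J''(\lambda)=-\frac14\int_0^\infty(\lambda+U)^{-3/2}dt$. For large $t$ take $U$ as the variable of integration. Then $dt=\sum_{j\ge0}a_jU^{-1/2-j/m}dU$, with a convergent series. By \eqref{eq:dist} the path may be moved to a real half-line $U\ge U_1$, apart from a bounded piece. The contributions to the integral are as follows.
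\begin{itemize}
\item Bounded pieces give $\lambda^{-3/2}(c+o(1))$.
\item A term with $j<m/2$ gives $c\lambda^{-1-j/m}+\lambda^{-3/2}(c'+o(1))$, by the Beta integral.
\item A term with $j=m/2$ gives $\lambda^{-3/2}(c\log\lambda+c'+o(1))$.
\item The rest of the series is $O(U^{-1-1/(2m)})$ and gives $\lambda^{-3/2}(c+o(1))$. For this, use dominated convergence when $U\le|\lambda|/2$, and \eqref{eq:dist} with $\eta<1/(2m)$ otherwise.
\end{itemize}
Integrating twice, along the real axis and along arcs $|k|=\mathrm{const}$, proves \eqref{eq:E}.

\emph{Step 3: the eigenvalues.} Let $Q^\pm$ belong to the two rays through one point. The cross-ratio
\[ \frac{\Wr[\psi_a,Q^+]\,\Wr[\psi_b,Q^-]}{\Wr[\psi_a,Q^-]\,\Wr[\psi_b,Q^+]} \]
equals $1$ at $k_n$. In a small sector it has the form $e^{-2\pi i\xi(k)}$, with $\xi$ holomorphic and $\xi(k)=k-\gamma+o(1)$. By \eqref{eq:kn}, $k_n=K(n)$ for large $n$, where $K=\xi^{-1}$ is holomorphic in a smaller sector. Cauchy's inequality shows that the third derivative of $K^2$ tends to $0$ along the real axis. The third differences of $\lambda_n=K(n)^2$ lie in $q_1\Z$, so they vanish for large $n$. Hence $\lambda_n=(n+\gamma)^2+\mathrm{const}$ for large $n$. Add a constant to $T$ so that $k_n=n+\gamma$ for large $n$, and apply Steps 1 and 2 to the new operator.

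\emph{Step 4: comparison of two rays.} Let $f_1,f_2$ be an admissible pair. Let $F_1,F_2$ be the Wronskians of the same solution, $\psi_a$ or $\psi_b$, with the corresponding $\tilde Q$. They are entire in $\lambda$, and
\[ F_j(k^2)=\exp\big(\Pi_j(k)+\sigma_jk+o(k)\big)f_j(k). \]
Here $\sigma_j$ is the constant $\sigma$ of the ray in the case of $\psi_a$, and $\sigma\pm i\pi$ in the case of $\psi_b$. We claim that $\sigma_1=\sigma_2$.

In a small sector $\log(F_1/F_2)$ is holomorphic and $O(k^2\log k)$. By \eqref{eq:constW}, its values at the $k_n$ are congruent modulo $2\pi i\Z$. Taking third differences as in Step~3, we find a polynomial $P$ of degree at most two that agrees with it at all large $k_n$. Then $\Pi_1-\Pi_2+(\sigma_1-\sigma_2)k-P$ is $o(k)$ along the $k_n$, so it is constant. Consequently
\[ \big(F_1-e^{P}F_2\big)e^{-\Pi_1-\sigma_1k}=e^{o(k)}f_1-e^{o(k)}f_2 \]
is narrow and vanishes at all large $k_n$. By Lemma~\ref{lem:carlson}, $F_1=e^{P(k)}F_2$. Since $F_1$ and $F_2$ are even in $k$, the linear coefficient $\sigma_1-\sigma_2$ of $P$ is zero.

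By pairs of type (i), all upward rays have the same constant $\sigma^+$ and all downward rays the same constant $\sigma^-$. Type (ii) gives $\sigma^+=\sigma^-$, and type (iii) gives $\sigma^++i\pi=\sigma^--i\pi$. This is a contradiction.
\end{proof}

\section{Jost solutions and intertwining operators}\label{sec:jost}

We are now in case (Q), so $V$ is holomorphic at $z=\infty$. We add a constant to $T$ so that $V(\infty)=0$. The operator \eqref{eq:T0} is already normalized in this way.

At the far end of a ray, $\zeta=e^{\pm ix/N}$ is a local coordinate at $z=\infty$, and $g\sim cz^{c'}$ for some $c'$. Hence $k_n=(d_n+c')/N$ for large $n$. Together with \eqref{eq:kn}, this shows that $N$ is an integer and that
\begin{equation}\label{eq:progression}
k_n=n+\gamma,\qquad d_n=Nn+\mathrm{const}\qquad\text{for large } n .
\end{equation}

On each ray we take the Frobenius solution
\[ Q(x,k)=e^{\pm ikx}\big(1+c_1(k)\zeta+c_2(k)\zeta^2+\cdots\big), \]
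as in Gasymov's theory \cite{Ga80}. It is meromorphic in $k\in\C$, with poles only on the negative axis, and $\Wr[Q(\cdot,k),Q(\cdot,-k)]=\mp2ik$. Since $V$ is integrable along the ray, $Q$ is the Jost solution. Therefore \eqref{eq:Q} and \eqref{eq:f} hold in the whole closed half-plane $\Re k\ge0$.

\begin{prop}\label{prop:S}
The quotient $\Delta/\Delta^0$ is rational. There is a rational function $S$ with $S(\infty)=1$ such that $\kappa_n=S(\lambda_n)\kappa_n^0$ for all large $n$.
\end{prop}

\begin{proof}
The functions $\Delta$ and $\Delta^0$ have order $1/2$ and, by \eqref{eq:progression}, the same zeros with finitely many exceptions. So their quotient is rational. It tends to $1$ by \eqref{eq:Delta}.

On any ray, $z\zeta$ has a finite non-zero limit and $\psi_n\sim gz^{d_n}$. Computing at infinity, we get $\Wr[\psi_n,Q(\cdot,k_n)]=Ck_n\varkappa^{n}$ for large $n$, where $C,\varkappa\ne0$ depend only on the ray. So for an admissible pair, $f_1(k_n)/f_2(k_n)$ is a geometric sequence. It has a non-zero limit by \eqref{eq:f}, and hence it is constant. By Lemma~\ref{lem:carlson}, $f_1/f_2$ is identically equal to this limit.

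Apply this to pairs of type (i). The difference of the solutions $Q$ of two rays with the same direction has zero Wronskian with both $\psi_a$ and $\psi_b$, so it vanishes. There are thus only two solutions $Q^\pm$. Let $F_a,F_b$ be the functions $f_a,f_b$ of $Q^+$. By types (ii) and (iii), those of $Q^-$ are $(c_a^-/c_a^+)F_a$ and $(c_b^-/c_b^+)F_b$. For either sign of $\Im k$, the error terms in \eqref{eq:f} are $o(1)$ for one of the two directions. Therefore
\begin{equation}\label{eq:Fasym}
F_a=c_a^+k^{1/2-\alpha}(1+o(1)),\qquad F_b=c_b^+k^{1/2-\beta}(1+o(1))\qquad(\Re k\ge0).
\end{equation}

Put $X(k)=F_a(k)F_b(-k)$. We use the identity
\[ \Wr[\psi_a,\psi_b]\Wr[f,h]=\Wr[\psi_a,f]\Wr[\psi_b,h]-\Wr[\psi_a,h]\Wr[\psi_b,f] \]
with $f=Q^\pm(\cdot,k)$ and $h=Q^\pm(\cdot,-k)$. The two choices of sign give
\begin{align*}
-2ik\Delta&=e^{-i\pi k}X(k)-e^{i\pi k}X(-k),\\
2ik\Delta&=e^{2i(\theta_\beta-\theta_\alpha)}\big(e^{i\pi k}X(k)-e^{-i\pi k}X(-k)\big).
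\end{align*}
The determinant of this linear system is a non-zero multiple of $\sin2\pi k$. So the function $X/\Delta$ depends only on $\alpha$ and $\beta$. The meromorphic functions $R_a=F_a/F_a^0$ and $R_b=F_b/F_b^0$ therefore satisfy
\[ R_a(k)R_b(-k)=(\Delta/\Delta^0)(k^2). \]
By \eqref{eq:Fasym} both tend to $1$ in the closed right half-plane. By the last identity they also tend to $1$ in the left half-plane. Hence they are rational, and
\[ S:=R_a/R_b=R_a(k)R_a(-k)\,\Delta^0/\Delta \]
is a rational function of $\lambda=k^2$. Finally, $\kappa_n=e^{-i\pi k_n}F_a(k_n)/F_b(k_n)$ for large $n$, and likewise for $\kappa_n^0$.
\end{proof}

\begin{prop}\label{prop:L}
There are a non-zero polynomial $B(\lambda)$ and a differential operator $\cL$ on $(0,\pi)$ such that
\begin{equation}\label{eq:L}
H\cL=\cL H^0,\qquad\cL\psi_a^0=B(\lambda)\psi_a,\qquad\cL\psi_b^0=B(\lambda)S(\lambda)\psi_b .
\end{equation}
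The operator $\cL$ has constant leading coefficient and no right factor $H^0-\lambda$. Its coefficients continue analytically along every path that avoids the singular points and the points where $x\in\pi\Z$.
\end{prop}

\begin{proof}
Let $\cY$ be the Wronski matrix of $\psi_a,\psi_b$, and put $\cM(x,\lambda)=\cY\diag(1,S)(\cY^0)^{-1}$. Up to sign, its entries are
\[ \frac{\partial_x^i\psi_a\,\partial_x^j\psi_b^0-S\,\partial_x^i\psi_b\,\partial_x^j\psi_a^0}{\Delta^0},\qquad i,j\in\{0,1\}. \]
By Proposition~\ref{prop:S}, the numerators vanish at all large zeros of $\Delta^0$. By \eqref{eq:bessel} and \eqref{eq:Delta}, the entries are $O(k)$ on the circles $|k|=n+\gamma+\frac12$. So $\cM$ is rational in $\lambda$, with a denominator independent of $x$. Let $B$ be the least such denominator.

Write the first row of $B\cM$ as $\sum_j(a_j(x),b_j(x))\lambda^j$ and set $\cL=\sum_j(a_j+b_j\partial_x)(H^0)^j$. The last two relations in \eqref{eq:L} hold by construction. The first holds because both sides agree on the solutions of $H^0\psi=\lambda\psi$ for every $\lambda$. Comparing terms of top order in it shows that the leading coefficient of $\cL$ is constant.

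The matrix $B\cM$ vanishes for no value of $\lambda$: at zeros of $B$ this follows from minimality, and elsewhere from $\cL\psi_a^0=B\psi_a$. This excludes right factors $H^0-\lambda$. The last assertion holds because $B\cM$ satisfies a linear differential equation in $x$ whose coefficients involve only $V$, $V^0$ and $\lambda$.
\end{proof}

\section{Classification and isospectral deformations}\label{sec:main}

We can now state the main results. For a polynomial $\varphi(z)$, let $T^0_\varphi$ be the operator obtained from \eqref{eq:T0} by the substitution $s=\varphi(z)$.

\begin{thm}\label{thm:bochner}
Let $\{y_n\}$ be a polynomial system on a bounded interval $I$, with exponents $\alpha,\beta$. After $T$ is replaced by $c_1T+c_2$ for suitable constants, there are a real polynomial $\varphi$ that maps $I$ bijectively onto $(0,1)$ and a non-zero differential operator $L$ with rational coefficients such that
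\[ p=\frac{\varphi(1-\varphi)}{\varphi'^2},\qquad TL=LT^0_\varphi . \]
For all large $n$, $y_n$ is a multiple of $L[P_n\circ\varphi]$, $\lambda_n=(n+\gamma)^2$, and $\deg y_n=n\deg\varphi+\mathrm{const}$. Up to a gauge transformation, $T$ is obtained from $T^0_\varphi$ by finitely many rational Darboux transformations.
\end{thm}

\begin{definition}
The pair $(\alpha,\beta)$ is \emph{resonant} if one of its entries is an integer and the other is rational.
\end{definition}

The reflection $z\mapsto-z$ exchanges the exponents, so for the construction we may assume that $\beta\in\Nz$ and $\alpha\in\Q$. Let $\ell$ be the denominator of $\alpha$. On $I=(0,1)$ take $\varphi=z^\ell$ and
\[ W=z^{\ell(\alpha+1)-1}(1-z^\ell)^\beta,\qquad\pi_i=P_i(z^\ell),\qquad\rho_{ij}(z)=\int_0^z\pi_i\pi_jW,\qquad h_i=\rho_{ii}(1). \]
The functions $W$, $\pi_i$ and $\rho_{ij}$ are polynomials. Let $\bm=(m_1,\dots,m_n)$ be distinct indices, let $t_{m_1},\dots,t_{m_n}$ be real, and put $t_i=0$ for $i\notin\bm$. With $\cR=(\rho_{m_im_j})$, $\cD=\diag(t_{m_j})$ and the column $\bpi=(\pi_{m_j})$, define
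\begin{equation}\label{eq:family}
\tau=\det(1+\cD\cR),\qquad y_{\bm;i}=\tau\Big(\pi_i-(\rho_{im_1},\dots,\rho_{im_n})(1+\cD\cR)^{-1}\cD\bpi\Big).
\end{equation}
These are polynomials by Cramer's rule.

\begin{thm}\label{thm:family}
The polynomial $\tau$ has no zeros on $[0,1]$ if and only if $t_{m_j}>-1/h_{m_j}$ for all $j$. In that case $\{y_{\bm;i}\}_{i\in\Nz}$ is a polynomial system with weight $W/\tau^2$, exponents $\alpha,\beta$, eigenvalues $(i+\gamma)^2$ and norms $\nu_i=\nu_i^0/(1+t_ih_i)$.
\end{thm}

For $\alpha=\beta\in\Nz$ we have $\ell=1$, and we recover the main theorems of \cite{GGMM}, whose Gegenbauer parameter is $\alpha+\frac12$. The next two theorems show that the range of exponents cannot be enlarged, and that the Jacobi system has no further deformations.

\begin{thm}\label{thm:rigid}
Let $\alpha,\beta>-1$. The polynomial systems on bounded intervals with exponents $\alpha,\beta$ fall into uncountably many equivalence classes if and only if $(\alpha,\beta)$ is resonant.
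\end{thm}

By an \emph{analytic isospectral family} we mean a family of polynomial systems, indexed by $v$ in a real interval, that have the same exponents and eigenvalues and whose norms $\nu_n(v)$ are real-analytic in $v$. Nothing is assumed about the dependence of $T$, $I$ or the degrees on $v$. The exponents have to be fixed, because the Jacobi systems with parameters $(\alpha+v,\beta-v)$ all have the same spectrum.

\begin{thm}\label{thm:all}
In an analytic isospectral family, all but finitely many norms are independent of $v$. If $(\alpha,\beta)$ is not resonant, all members of the family are equivalent. If $(\alpha,\beta)$ is resonant and the family contains the Jacobi system, there is a fixed $\bm$ such that every member is equivalent, after a reflection if necessary, to a system \eqref{eq:family}.
\end{thm}

\begin{remark}
If $2\alpha\notin\Z$, the systems \eqref{eq:family} are not exceptional Jacobi systems in another variable. For example, with one parameter $t_m\ne0$ we have
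\[ V-V^0=-2(\log\tau)_{xx}\sim c\,x^{2\alpha},\qquad c\ne0, \]
so $V$ has a branch point at $x=0$. The potential of an exceptional Jacobi operator is meromorphic in $x$.
\end{remark}

\subsection{Proof of theorems}

\begin{proof}[Proof of Theorem~\ref{thm:bochner}]
Set $\varphi=\sin^2(x/2)$ on $I$, so that $p=\varphi(1-\varphi)/\varphi'^2$. We show that $\varphi$ is a polynomial in $z$.

The function $Y_n=\psi_a(\cdot,\lambda_n)/g$ is a polynomial. By \eqref{eq:progression} and \eqref{eq:L}, for large $n$,
\begin{equation}\label{eq:Yn}
B(\lambda_n)P_n(0)\,gY_n=\cL\big[g^0P_n(\sin^2(x/2))\big],
\end{equation}
where $g^0$ is normalized by $g^0\sim x^{\alpha+1/2}$. Continue this identity along any path allowed in Proposition~\ref{prop:L}, ending at a point where $x$ is not real. Let $\zeta$ be the one of the numbers $e^{\pm ix}$ with $|\zeta|>1$. Near that point, $\sqrt n\,\zeta^{-n}P_n(\sin^2(x/2))$ converges uniformly to a function without zeros \cite[Theorem 8.21.7]{Sz75}. If $\cL$ has order $j$, it therefore acts in \eqref{eq:Yn} as multiplication by $c(\pm in)^j(1+o(1))$. Hence
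\[ \frac{Y_{n+1}(z)}{Y_n(z)}\longrightarrow\zeta . \]
The left side does not depend on the path. So $\cos x=(\zeta+\zeta^{-1})/2$ is single-valued on the complement of the singular points. By \eqref{eq:growth}, $|\zeta|=\lim|Y_n|^{1/n}$ is bounded on bounded sets, so $\cos x$ is entire. It grows like $|z|^N$, and thus $\varphi$ is a polynomial of degree $N$.

Let $L=g^{-1}\cL g^0$. Then $TL=LT^0_\varphi$, and $L[P_n\circ\varphi]$ is a non-zero multiple of $y_n$ for large $n$. Use $j+1$ of these relations to solve for the coefficients of $L$. By Cramer's rule they are rational.

Finally, it is shown in the proof of \cite[Theorem 3.10]{GFGM19} that a rational intertwiner of positive order with no right factor $T^0_\varphi-\lambda$ is a product of first-order rational intertwiners. In normal form this gives a chain $H^0=H_0\to H_1\to\dots\to H_j=H$ with
\begin{equation}\label{eq:chain}
\cL=c\,A_j\cdots A_1,\qquad A_i=\partial_x-(\log\chi_i)_x,\qquad H_{i-1}\chi_i=\varepsilon_i\chi_i,\qquad H_iA_i=A_iH_{i-1},
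\end{equation}
in which every $\chi_i'/\chi_i$ is rational in $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Suppose that $h_{m_j}^{-1}+t_{m_j}>0$ for all $j$. For $0<z\le1$ we have $0<\cR(z)\le\cR(1)=\diag(h_{m_j})$ as quadratic forms. So $\cR^{-1}+\cD$ is positive definite, and $\tau=\det\cR\,\det(\cR^{-1}+\cD)>0$. Also $\tau(0)=1$.

Now assume only that $\tau\ne0$ on $[0,1]$. The matrix $\cG=(1+\cD\cR)^{-1}\cD$ is symmetric, and $\cG'=-W\cG\bpi\bpi^T\cG$. For $f\in\rL^2(I,W)$ put
\[ \br_f=\int_0^zf\bpi W,\qquad\tilde f=f-\br_f^T\cG\bpi, \]
so that $y_{\bm;i}=\tau\tilde\pi_i$. Differentiation shows that
\[ \int_0^z\tilde f\tilde hW=\int_0^zfhW-\br_f^T\cG\br_h . \]
At $z=1$ this gives $\int_0^1\tilde\pi_i\tilde\pi_jW=\delta_{ij}h_i/(1+t_ih_i)$. In particular $1+t_ih_i>0$, which proves the first assertion. The map $f\mapsto\tilde f$ is the identity minus a Volterra operator with bounded kernel. It is therefore invertible, and the $\tilde\pi_i$ are complete.

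The double commutation formulas \cite{AM80,GT96} state that $\tilde\pi_i$ is an eigenfunction of $T^0_\varphi+2(\log\tau)_{xx}$, with the eigenvalue that $\pi_i$ has for $T^0_\varphi$. This operator has rational coefficients, and conjugating it by $\tau$ gives the operator for the $y_{\bm;i}$.

It remains to check the endpoints. We have $pW=\ell^{-2}z^{\ell\alpha+1}(1-z^\ell)^{\beta+1}$, which vanishes at $z=1$. At $z=0$ we have $\tilde\pi_i=\pi_i(0)\tilde\pi_0+O(z^\ell)$, so the expression in Definition~\ref{def:system}(b) is $O(z^{\ell(\alpha+1)})$. Since $\tilde\pi_0(1)=1/(1+t_0h_0)\ne0$ and $\tilde\pi_i(0)=\pi_i(0)$, the exponents are unchanged and the formula for $\nu_i$ follows.
\end{proof}

For the remaining proofs we record two facts about a chain \eqref{eq:chain}. Each $H_i$ is a rational operator in $z$. For $\lambda\notin\{\varepsilon_1,\dots,\varepsilon_i\}$, the equation $H_i\psi=\lambda\psi$ has the same projective monodromy over the $z$-plane as $H^0\psi=\lambda\psi$. By continuity in $\lambda$, we obtain the following for \emph{every} $\lambda=k^2$.

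\begin{enumerate}
\item[(M1)] The ratio of the eigenvalues of the local monodromy of $H_i-\lambda$ is $e^{\pm2\pi ie\alpha}$ at a zero of $\varphi$ of order $e$, and $e^{\pm2\pi ie\beta}$ at a zero of $1-\varphi$ of order $e$. It is $1$ at the other finite points and $e^{\pm4\pi iNk}$ at infinity.
\end{enumerate}
At $\lambda=\varepsilon_i$ the monodromy of $H_{i-1}$ preserves the line spanned by $\chi_i$. The ratio of its diagonal entries is then a character of the fundamental group. Since the product of all the local loops is trivial, (M1) gives:
\begin{enumerate}
\item[(M2)] Every $\varepsilon_i$ lies in the countable set $\Lambda=\{k^2:k\in\Q+\Q\alpha+\Q\beta\}$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
In the resonant case, Theorem~\ref{thm:family} gives a continuum of systems with different norms.

Suppose that $(\alpha,\beta)$ is not resonant. By \eqref{eq:L}, a system is determined up to equivalence by its chain \eqref{eq:chain}, because the chain determines $H$, $\psi_a$ and $\psi_b$. Define fields of meromorphic functions on $(0,\pi)$ by
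\[ K_0=\C(\varphi),\qquad K_i=K_{i-1}\big(d\log\chi_i/d\varphi\big). \]
They depend only on the chain. They lie in $\C(z)$ and contain the polynomial $\varphi$. By L\"uroth's theorem, $K_i=\C(z_i)$, where we may take $z_0=\varphi$ and each $z_{i-1}$ to be a polynomial in $z_i$. The operator $H_i$ is rational in $z_i$, and (M1) holds for it over the $z_i$-plane.

By (M2), it suffices to prove the following: given $\chi_1,\dots,\chi_{i-1}$ and $\varepsilon_i$, only countably many lines $\C\chi_i$ can occur. Suppose that uncountably many do. Let $\Gamma$ be the projective monodromy group of $H_{i-1}-\varepsilon_i$ over the $z_{i-1}$-plane. Each of these lines has a finite $\Gamma$-orbit, since $K_i/K_{i-1}$ is a finite extension. A group of M\"obius transformations with three points of finite orbit is finite, so $\Gamma$ is finite. By (M1), $\alpha$ and $\beta$ are rational.

Choose one of the lines with trivial stabilizer. The polynomial map $z_i\mapsto z_{i-1}$ is then a Galois covering with group $\Gamma$. A polynomial that is a Galois covering is a power map, up to affine changes. So the local projective monodromy is trivial at all finite points except at most one.

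Let $d$ be the degree of $\varphi$ as a polynomial in $z_{i-1}$. Its derivative has $d-1$ zeros, so $\varphi(1-\varphi)$ has at least $d+1$ distinct zeros. Their total multiplicity is $2d$, so at least two of them are simple. At one of these two the local projective monodromy is trivial. By (M1), $\alpha$ or $\beta$ is an integer. Thus $(\alpha,\beta)$ is resonant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We first note that the exponents, eigenvalues and norms determine a system up to equivalence. By \eqref{eq:Delta}, two systems with the same data have the same $\Delta$ and the same $\kappa_n$. So $(\psi_a\hat\psi_b-\psi_b\hat\psi_a)/\Delta$ is entire in $\lambda$, where hats refer to the second system. It is $O(1/k)$ on the circles $|k|=n+\gamma+\frac12$, and hence it vanishes. Differentiating $\psi_a/\psi_b=\hat\psi_a/\hat\psi_b$ in $x$ gives $\psi_b^2=\hat\psi_b^2$, which proves the claim.

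Throughout the family $\Delta$ is the same. By Proposition~\ref{prop:S} and \eqref{eq:Delta},
\begin{equation}\label{eq:normsv}
\nu_n(v)=S_v(\lambda_n)\,\kappa_n^0\,\Delta'(\lambda_n)\qquad\text{for } n\ge n_0(v).
\end{equation}
Each $A_i$ in \eqref{eq:chain} multiplies Wronskians by $\lambda-\varepsilon_i$. So \eqref{eq:L} gives
\[ B^2S_v\,\Delta/\Delta^0=c^2\prod_i(\lambda-\varepsilon_i). \]
At a zero of $B$, the operator $\cL$ annihilates $\psi_a^0$, so this zero is one of the $\varepsilon_i$. By (M2), the zeros and poles of $S_v$ therefore lie in a countable set independent of $v$. As $S_v(\infty)=1$, there are only countably many possible pairs $(S_v,n_0(v))$. One of them occurs for uncountably many $v$. By analyticity, $\nu_n(v)$ is constant for every $n\ge n_0$, where $n_0$ belongs to that pair. This proves the first assertion.

If $(\alpha,\beta)$ is not resonant, each continuous function $\nu_n(v)$ takes countably many values, by Theorem~\ref{thm:rigid}. So it is constant, and all members are equivalent.

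Finally, suppose that $(\alpha,\beta)$ is resonant and the family contains the Jacobi system. Then $\nu_n(v)=\nu_n^0$ for $n\ge n_0$. A reflection replaces $\kappa_n$ by $1/\kappa_n$ and preserves this property, so we may assume that $\beta\in\Nz$. Take $\bm=(0,\dots,n_0-1)$ and $t_i=(\nu_i^0/\nu_i(v)-1)/h_i>-1/h_i$. By Theorem~\ref{thm:family}, the system \eqref{eq:family} has the same exponents, eigenvalues and norms as the member $v$. So the two are equivalent.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{A one-parameter family with $\alpha=1/3$ and $\beta=0$}
Here $\ell=3$, $W=z^3$ and $h_0=1/4$. Take $\bm=(0)$ and $t_0=4\sigma$ with $\sigma>-1$, so that $\tau=1+\sigma z^4$. The eigenvalue equation is
\[ \Big(\frac{z^2(1-z^3)}{(1+\sigma z^4)^2}\,y'\Big)'+3n(3n+4)\,\frac{z^3}{(1+\sigma z^4)^2}\,y=0,\qquad n\in\Nz . \]
Its polynomial solutions are determined by $y_n'=\tau\pi_n'$ and $y_n(0)=\pi_n(0)$. Up to constant factors, the first ones are
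\begin{align*}
y_0&=1,\\
y_1&=4-7z^3-3\sigma z^7,\\
y_2&=14-70z^3+65z^6-30\sigma z^7+39\sigma z^{10}.
\end{align*}
They form an orthogonal basis of $\rL^2\big((0,1),z^3(1+\sigma z^4)^{-2}\big)$. For $\sigma\ne0$ the degrees are $0,7,10,13,\dots$, and the polynomials are not functions of $z^3$.

\subsection{The role of separated boundary conditions}
Condition (b) of Definition~\ref{def:system} cannot be replaced by orthogonality alone in Theorem~\ref{thm:bochner}. Consider $-\psi_{xx}=k^2\psi$ on $(\pi/6,\pi/3)$ with the coupled self-adjoint conditions
\[ \psi(\pi/3)=\psi(\pi/6)/\sqrt3,\qquad\psi_x(\pi/3)=\sqrt3\,\psi_x(\pi/6). \]
The characteristic equation is $\cos(k\pi/6)=\sqrt3/2$, and the eigenfunctions are $\cos jx$ with $j\equiv\pm1\pmod{12}$. The Chebyshev polynomials of these degrees are therefore an orthogonal basis on $(1/2,\sqrt3/2)$ for the Chebyshev weight. Their degrees do not eventually form an arithmetic progression.

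\end{document}
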